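\documentclass{article}
\usepackage{amssymb,amsmath}
\def\hs{\hspace{1cm}}
\def\hG{\widehat{G}}
\def\cT{{\cal T}}
\def\cB{{\cal B}}
\def\cG{{\cal G}}
\def\cH{{\cal H}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}

\begin{document}

\begin{center}
{\Large\bf NON-LOCAL SYMMETRIES OF THE N=2 STRING}\\[2mm]
{\Large\bf IN GENERAL BACKGROUNDS}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the chiral BRST cohomology of the critical $N{=}2$ string, at all
ghost and picture numbers, in every positive-energy $N{=}4$ background. In
picture $\pi$ it is the hypercohomology over the twistor sphere of the complex
of the $N{=}4$ topological string, twisted by ${\cal O}(\pi)$. The
picture-changing operators act as the homogeneous coordinates of the sphere.
This determines the ghost number zero states and the symmetry charges of all
compact unitary backgrounds, and gives a criterion for picture independence.
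On the chiral de Rham complex of a hyperk\"ahler four-manifold, picture
changing reproduces the recursion for the non-local symmetries of the
Plebanski equation exactly, with no expansion about flat space.
\end{abstract}

\section{Introduction}
The unbroken symmetries of a string background are recorded in its BRST
cohomology, but few theories are simple enough for this record to be read in
full. The $N{=}2$ string is a good candidate. Its target space dynamics is
self-dual gravity \cite{OV}, which has infinitely many symmetries about every
solution. One would like to find them on the world sheet, and to do so in every
background.

For flat space this programme was begun by J\"unemann, Lechtenfeld and Popov
\cite{JLP}. Out of the picture-changing operators $X^\pm$ and the spectral flow
operator $A$ they built $\pi+1$ chiral cohomology classes of ghost number zero
at total picture number $\pi$, in analogy with the ground ring of
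two-dimensional string theory \cite{W}. The associated closed string charges act
like the non-local symmetries of the Plebanski equation, linearised in the
deviation from flat space, and their Ward identities imply the vanishing of
generic tree amplitudes. The charges were later related to the hierarchy of
self-dual gravity \cite{LP} and applied to loop amplitudes \cite{JN}. These
papers, and the cohomology computation \cite{JL} behind them, treat the flat
background, and in higher pictures they construct classes without determining
the cohomology. Other backgrounds were considered in \cite{GR}, for the
cohomology of operators, and in \cite{KPS}, where ground ring elements of
minimal $N{=}2$ strings are constructed.

A second line of work starts from the $N{=}4$ symmetry of the matter theory.
Berkovits and Vafa \cite{BV} defined a topological string with two BRST-like
charges $G$ and $\hG$, introduced the family $uG+v\hG$, and argued that its
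amplitudes are those of the $N{=}2$ string. They also noticed that passing from
$\hG V$ to $GV$ resembles picture changing. A correspondence between the
physical vertex operators of the two theories is stated in \cite{BVW}. The
parameters $(u,v)$ are used as twistor coordinates in \cite{LP2}, and picture
number is related to their homogeneity in \cite{DL}. We know of no earlier
comparison of the two BRST complexes in a general background.

Such a comparison is the subject of this paper. We prove that {\it in every
positive-energy background, and in every picture, the BRST complex of the
$N{=}2$ string is homotopy equivalent to a small complex built from $G$ and
$\hG$ alone, with $X^-$ and $X^+$ acting as $u$ and $v$.} The background need
not be free, unitary or irreducible. The proof treats the matter currents as a
perturbation of a problem that involves only the ghosts. The latter can be
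solved exactly, and its solution is the cohomology of the line bundles on
$\P^1$. Thus the twistor sphere is supplied by the ghost system, which explains
why it is present in every background.

Section 2 specifies the backgrounds. The result is stated precisely and proved
in section 3. Section 4 applies it to unitary backgrounds, to flat space and to
arbitrary solutions of the Plebanski equation. Picture independence and Ward
identities are discussed in section 5, and section 6 contains a summary. Two
appendices describe the ghost system and solve the ghost problem.

\section{The $N{=}2$ string}
By a {\it background} we mean a Neveu--Schwarz module $M$ of the small $N{=}4$
superconformal algebra with $c=6$ which has two properties:
\begin{itemize}
\item $M$ is graded by a real number $\Delta$ that is bounded below, and a mode
with index $r$ lowers $\Delta$ by $r$.
\item The level one $SU(2)$ currents $J$, $J^{\pm\pm}$ act integrably.
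\end{itemize}
Usually $\Delta$ is the eigenvalue of $L_0$, but we do not require this. The
graded pieces may be infinite dimensional. We write $M^q$ for the eigenspace
$J_0=q\in\mathbb{Z}$ and take $(-1)^{J_0}$ as fermion parity. The string gauges
the currents $T$, $G^\pm$, $J$. The operator products we need are
\begin{gather}
J(z)J(w)\sim\frac{2}{(z-w)^2},\hs
J^{++}(z)G^-(w)\sim\frac{\hG^+(w)}{z-w},\nonumber\\
J^{++}(z)G^+(w)\sim0\sim J^{++}(z)\hG^+(w).\label{ope}
\end{gather}
The modes $G:=G^+_{-1/2}$ and $\hG:=\hG^+_{-1/2}$ raise $q$ by one, preserve the
{\it twisted grade} $\Delta-q/2$, and obey
\begin{equation}
G^2=\hG^2=G\hG+\hG G=0.
\end{equation}

Tensor $M$ with the ghost Fock space in picture $(\pi^+,\pi^-)$, and let
$F^{\pi^+,\pi^-}$ be the subspace annihilated by the $U(1)$ anti-ghost mode
$b'_0$ and by the total $J_0$. We put $\pi=\pi^++\pi^-$. The BRST operator $Q$
preserves the {\it total grade} $\Delta+L_0^{gh}$. Its cohomology at ghost number
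$g$ is denoted by $H^g(\pi^+,\pi^-)$. This is the absolute cohomology of
\cite{JL}; the further condition $b_0=0$ is discussed in subsection 4.1. The zero
modes of the fields \cite{FMS,JLP}
\begin{equation}\label{xa}
X^\pm=\{Q,\xi^\pm\},\hs A=(1-cb')\,J^{--}e^{\varphi^+}e^{-\varphi^-}
\end{equation}
act on the cohomology, where they commute with one another \cite{LZ,JLP}.
$X^\pm$ raises $\pi^\pm$ by one, and $A$ shifts the picture by $(-1,1)$.

We shall repeatedly split off a free boson, in the manner of \cite{LW}. Let
$[K_k,K_l]=\kappa k\,\delta_{k+l}$ with $\kappa\neq0$, and let the positive modes
act locally nilpotently on some module. The module is then the tensor product of
$\cB_K=\C[K_{-1},K_{-2},\ldots]$ with the {\it vacuum space}, on which the
positive modes vanish. A field with $[K_k,\phi(z)]=e\,z^k\phi(z)$ for $k\neq0$ is
the product of a field on the vacuum space with $E^K_{e/\kappa}(z)$, where
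\begin{equation}
E^K_\lambda(z)=\exp\Big(\lambda\sum_{k>0}\frac{K_{-k}}{k}z^k\Big)
\exp\Big(-\lambda\sum_{k>0}\frac{K_k}{k}z^{-k}\Big).
\end{equation}
For $K=J$ this gives $M^j=\cB_J\otimes U_j$ and
\begin{equation}\label{fac}
G^\pm=E^J_{\pm1/2}\,\Phi^\pm,\hs \hG^+=E^J_{1/2}\,\widehat\Phi .
\end{equation}
Integrability at level one means \cite{FK} that
\begin{equation}\label{fk}
J^{++}(z)=E^J_1(z)\,S\,z^{J_0},\hs
J^{--}(z)\propto E^J_{-1}(z)\,S^{-1}z^{-J_0}
\end{equation}
with an invertible map $S:U_j\to U_{j+2}$ that raises $\Delta$ by $j+1$. In
particular $\Delta\geq j^2/4-{\rm const}$ on $M^j$. The vacuum expectation value
of $E^J_\lambda(z)E^J_\mu(w)$ is $(1-w/z)^{2\lambda\mu}$. Inserting (\ref{fac})
and (\ref{fk}) into (\ref{ope}) and taking this expectation value, one finds
\begin{gather}
S\Phi^+(w)S^{-1}=-w^{-1}\Phi^+(w),\hs
S\widehat\Phi(w)S^{-1}=-w^{-1}\widehat\Phi(w),\nonumber\\
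\widehat\Phi(w)=S\,\Phi^-(w)\,w^{J_0}.\label{srel}
\end{gather}

A constant is called {\it universal} if it does not depend on $M$. Relations
between universal constants may be checked in any one background. For this we
use the Fock module of flat space with momentum $k$, graded by oscillator
number. There $G$ and $\hG$ contain the terms $\bar k\cdot d^+_{-1/2}$ and
$\epsilon_{ab}k^ad^{+b}_{-1/2}$, up to factors, and their other terms do not
depend on $k$. Two facts follow.
\begin{itemize}
\item[(T1)] For each $q$ there is a $k$ with $G\hG\neq0$ on $M^q$. Indeed, the
part of $G\hG$ quadratic in $k$ is a non-zero multiple of
$k\cdot\bar k\;d^{+0}_{-1/2}d^{+1}_{-1/2}$.
\item[(T2)] At twisted grade zero, $M$ is the exterior algebra on the two
$d^{+a}_{-1/2}$. For real $k\neq0$ with $k\cdot\bar k=0$ in signature $(2,2)$,
the operators $G$ and $\hG$ are non-zero and proportional there. Their ratio is
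a constant times $h(k)=\bar k^0/k^1=\bar k^1/k^0$.
\end{itemize}

\section{Chiral BRST cohomology}
\subsection{The twistor complex}
Consider the monomials $u^mv^n$ in the {\it positive quadrant} $m,n\geq0$, where
we set $\varepsilon=0$, and in the {\it negative quadrant} $m,n\leq-1$, where we
set $\varepsilon=1$. All other monomials are put equal to zero. Those of degree
$d$ span the space $R_d=H^*(\P^1,{\cal O}(d))$. Define
\begin{equation}
\cT_\pi=\bigoplus_q M^q\otimes R_{\pi+q},\hs g=q+\varepsilon .
\end{equation}
The differential $D$ and two chain maps $\mu_u,\mu_v:\cT_\pi\to\cT_{\pi+1}$ are
\begin{equation}\label{D}
D=(-1)^\varepsilon(uG+v\hG),\hs \mu_u=u,\hs\mu_v=v
\end{equation}
on every monomial except $u^{-1}v^{-1}$. On this one they are
\begin{equation}\label{D2}
D\,\frac{\phi}{uv}=G\hG\phi,\hs \mu_u\,\frac{\phi}{uv}=\hG\phi,\hs
\mu_v\,\frac{\phi}{uv}=-G\phi .
\end{equation}
Written out, the complex is
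\begin{equation}
\cdots\to M^{-\pi-3}\otimes\C^2\to M^{-\pi-2}\xrightarrow{\,G\hG\,}M^{-\pi}
\to M^{-\pi+1}\otimes\C^2\to\cdots
\end{equation}

\medskip\noindent{\bf Theorem.} {\it For every background and every picture,
$(F^{\pi^+,\pi^-},Q)$ is chain homotopy equivalent to $(\cT_\pi,D)$. The
equivalence is natural in $M$, preserves the ghost number, and takes the total
grade to the twisted grade. After a universal rescaling of $\hG$, the
equivalences can be chosen so that $X^-$, $X^+$ and $A$ act on the cohomology as
$\mu_u$, $\mu_v$ and the identity.}
\medskip

Equivalently,
\begin{equation}\label{hyper}
H^g(\pi^+,\pi^-)\cong\mathbb{H}^g\Big(\P^1,\;
\bigoplus_qM^q\otimes{\cal O}(\pi+q),\;uG+v\hG\Big),
\end{equation}
and $X^-$, $X^+$ multiply by the sections $u$, $v$. To see this, use the \v Cech
cover $u\neq0$, $v\neq0$. The \v Cech differential is acyclic on monomials
outside the quadrants, and we eliminate these by the perturbation lemma quoted
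below. What remains is (\ref{D}), with a correction only for $\phi/uv$. The image
of this one-cochain under $-(uG+v\hG)$ is cancelled by the coboundary of
$(\hG\phi/u,\,-G\phi/v)$, and $uG+v\hG$ maps the latter to the global section
$G\hG\phi$. Multiplying the corrected cochain by $u$ or $v$ gives the other two
rules in (\ref{D2}).

The rest of this section proves the theorem. We abbreviate $F=F^{\pi^+,\pi^-}$.

\subsection{The leading part of $Q$}
Appendix A introduces two charges $m,n$, a level $\ell$ and a shifted $bc$ ghost
number $\nu$. Let $\ell'$ and $\nu'$ be the level and ghost number of the $b'c'$
system, and let $j$ be the matter charge. On $F$ one has
\begin{gather}
g=m+n-\pi-\nu+\nu',\hs j=m-n+\pi^+-\pi^-,\label{qn}\\
L_0^{gh}=\ell+\ell'-(\pi^++\tfrac12)m-(\pi^-+\tfrac12)n+\pi^+\pi^-+\tfrac12\pi .
\label{lgh}
\end{gather}
The sum $N=m+n$ counts $\gamma^\pm$ once and $c$ twice. Accordingly
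\begin{equation}
Q=d_0+d_1+d_2,\hs d_0=Q_0+Q_J,
\end{equation}
where $d_k$ raises $N$ by $k$. Here $Q_0$ is the term $\gamma^+\gamma^-b$, $Q_J$
is the term $c'(J+J^{gh})$, and $d_1$ is the term $\gamma^-G^++\gamma^+G^-$.

The filtration by $N$ is finite at fixed ghost number and total grade. Indeed,
the exclusion principle gives $\ell\geq\nu(\nu-1)/2$ and $\ell'\geq\nu'^2/2$.
Eliminating $m$ and $n$ from (\ref{lgh}) by means of (\ref{qn}) yields
\begin{equation}\label{bound}
\Delta+L_0^{gh}+\tfrac12(\pi+1)g\;\geq\;\tfrac14j^2+\tfrac12\nu^2+\tfrac12\nu'^2
-{\rm const}\cdot(1+|j|+|\nu|+|\nu'|).
\end{equation}
Hence $j$, $\nu$, $\nu'$, and with them $m$ and $n$, are bounded.

The charge $N$ belongs to a current of level $2$, which commutes with the current
$J^{gh}$ of level $-2$. The non-zero modes of both commute with $Q_0$. Splitting
off these two bosons and $J$, we obtain
\begin{equation}\label{split}
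F=\bigoplus_{m,n}\;U_j\otimes\big(\cB_J\otimes\cB_{J^{gh}}\otimes\Lambda'\big)
\otimes\cB_N\otimes\Gamma_{m,n}.
\end{equation}
Here $\Lambda'$ contains the non-zero modes of $b'$ and $c'$, and $\Gamma$ is the
vacuum space of the other ghosts. $Q_J$ acts only on the bracket. Its
anticommutator with $\sum_{k\neq0}b'_{-k}(J_k-J_k^{gh})$ is four times the level
operator of the bracket, so only the oscillator vacuum survives. $Q_0$ acts only
on $\Gamma$, and in appendix B we prove:
\begin{itemize}
\item[(a)] The $Q_0$ cohomology of $\Gamma_{m,n}$ is a line $L_{m,n}$ if $(m,n)$
lies in one of the two quadrants, and is zero otherwise. The line has $\ell=mn$
and $\nu=-\varepsilon$.
\item[(b)] Let $\omega^+(z)$ and $\omega^-(z)$ be the factors of $\gamma^-(z)$
and $\gamma^+(z)$ that act on $\Gamma$. They induce maps $L_{m,n}\to L_{m+1,n}$
and $L_{m,n}\to L_{m,n+1}$, which are non-zero whenever both lines exist.
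\end{itemize}
The cohomology $E$ of $d_0$ is therefore the sum, over the two quadrants, of the
spaces $E_{m,n}=U_j\otimes\cB_N\otimes L_{m,n}$. Put $q=m+n-\pi$, so that
$q-j=2(n-\pi^+)$. Since $N$ and $J$ have the same level, we may identify
\begin{equation}\label{ident}
E_{m,n}\cong M^q\otimes u^mv^n\hs\text{by}\quad
S^{\,n-\pi^+}:U_j\to U_q,\quad N_{-k}\mapsto J_{-k}.
\end{equation}
By (\ref{qn}) the ghost number of $E_{m,n}$ is $q+\varepsilon$. By (\ref{lgh})
the line $L_{m,n}$ has weight
\begin{equation}
(m-\pi^-)(n-\pi^+)-\tfrac12q=\tfrac14(q^2-j^2)-\tfrac12q ,
\end{equation}
and $S^{\,n-\pi^+}$ raises $\Delta$ by $(q^2-j^2)/4$. So (\ref{ident}) takes the
total grade to the twisted grade, and $E=\cT_\pi$ as a graded space.

\subsection{The first correction}
Choose an inclusion $i:E\to F$, a projection $p:F\to E$ and a homotopy $s$ with
$ip-1=d_0s+sd_0$. We take them to be homogeneous and to act only on the bracket
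in (\ref{split}) and on $\Gamma$, so that they do not depend on $M$. Put
$\delta=d_1+d_2$. By (\ref{bound}), $s\delta$ is locally nilpotent. The
homological perturbation lemma \cite{Cr} then says that
\begin{equation}
D'=\sum_{k\geq0}p\,\delta\,(s\delta)^k\,i
\end{equation}
is a differential on $E$, and that $i$ and $p$, corrected by similar series,
become inverse homotopy equivalences between $(E,D')$ and $(F,Q)$. All
corrections raise $N$.

Let $D_k$ be the part of $D'$ that raises $N$ by $k\geq1$. On $E$ we have
$g=N-\pi+\varepsilon$, so $D_k$ changes $\varepsilon$ by $1-k$. Thus $D_1$
preserves each quadrant and $D_k=0$ for $k>2$. The term $D_2$ maps the negative
quadrant, where $N\leq-2$, to the positive one, where $N\geq0$. Its only
component is therefore $E_{-1,-1}\to E_{0,0}$.

We next compute $D_1=p\,d_1i$. Both $\gamma^\pm$ have $N$-charge one and so
contain the factor $E^N_{1/2}$. The factors $E^J$ and $E^{J^{gh}}$ have vacuum
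expectation value one. Hence $D_1$ is a sum of one mode of each of the fields
\begin{equation}
E^N_{1/2}(z)\,\Phi^+(z)\,\omega^+(z),\hs E^N_{1/2}(z)\,\Phi^-(z)\,\omega^-(z).
\end{equation}
On each line, $\omega^\pm(z)$ is a power of $z$ times a constant, and this
constant is non-zero by (b). The first field preserves $n$, and by (\ref{srel})
conjugation with a power of $S$ changes $\Phi^+$ only by a sign and a power of
$z$. Under (\ref{ident}) the field thus becomes $G^+(z)$, up to such factors. The
second field raises $n$ and acquires one more factor of $S$. By (\ref{srel}) this
turns $\Phi^-$ into $\widehat\Phi$, so the field becomes $\hG^+(z)$. Every step
respects the grading, which selects the modes with index $-1/2$. We conclude that
on $E_{m,n}$
\begin{equation}
D_1=x_{m,n}\,uG+y_{m,n}\,v\hG ,
\end{equation}
with universal constants that are non-zero whenever the target exists.

The lowest part of $D'^2=0$ is $D_1^2=0$. Together with (T1) it gives
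$x_{m,n}\,y_{m+1,n}=y_{m,n}\,x_{m,n+1}$ for each unit square inside a quadrant. A
quadrant is simply connected, so a universal rescaling of the basis vectors of
the lines brings $D_1$ to the form (\ref{D}). One overall factor in each quadrant
remains free.

\subsection{Picture changing and the second correction}
The remaining term $D_2$ can be found without evaluating $d_2$. Let $F'$ be the
complex in picture $(\pi^+-1,\pi^-)$, with reduced complex $E'$. Inverting the
highest creation mode of $\gamma^-$ gives an exact sequence of complexes
\begin{equation}\label{ses}
0\to F\to F^{loc}\to F'\to0
\end{equation}
whose connecting homomorphism is $X^+$ (see appendix B and \cite{JL}). A state of
$F'$ with charges $(m,n-1)$ lifts to one with charges $(m,n)$. Appendix B also
shows:
\begin{itemize}
\item[(c)] The $Q_0$ cohomology of $\Gamma^{loc}$ consists of one line
$L^{loc}_m$ for each $m\in\mathbb{Z}$, with $n=\nu=0$, and $\omega^+$ is non-zero
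on each of them. The long exact sequence gives isomorphisms $L_{m,n-1}\to L_{m,n}$
for $n\neq0$, $L_{m,0}\to L_m^{loc}$ for $m\geq0$, and $L^{loc}_m\to L_{m,-1}$ for
$m\leq-1$.
\end{itemize}

Choose a homogeneous splitting of (\ref{ses}) that acts only on $\Gamma$. It
exhibits $F^{loc}$ as the mapping cone of a chain map $X:F'\to F$, which induces
$X^+$ and raises $N$ by at least one. Composing with the equivalences of the last
subsection gives a chain map $E'\to E$. This map preserves $g$ while $\pi$ goes up
by one, so the same counting as before leaves two terms, $X_1+X_2$. The term
$X_1$ is the connecting map for $d_0$. By (c) and (\ref{ident}) it sends
$E'_{m,n-1}$ to $E_{m,n}$, for $n\neq0$, by a universal non-zero multiple of the
identity of $M^q$. The term $X_2$ has the single component
$E'_{-1,-1}\to E_{0,0}$.

Shift $N$ by one on $F'$ and $E'$. The cone of $X_1+X_2$ and the complex
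$F^{loc}$ are then joined by filtered maps that are quasi-isomorphisms on the
associated graded complexes. Hence their spectral sequences agree from the first
page on, and we compare the first differentials.

For $F^{loc}$, the calculation of subsection 3.3 applies with (c) in place of (a)
and (b). The first page has one copy of $M^{m-\pi}$ for each $m$, and the
differential from $m$ to $m+1$ is a universal non-zero multiple of $G$. For the
cone, the first page is the sum of the kernel of $X_1$, made of the $E'_{m,-1}$
with $m\leq-1$, and its cokernel, made of the $E_{m,0}$ with $m\geq0$. The
differential from $m=-1$ to $m=0$ is $\pm X_2$. The two pages are identified by
the universal isomorphisms in (c). It follows that {\it $X_2$ is a universal
non-zero multiple of $G$.}

Now apply the chain map condition to $E'_{-1,-2}$. It reads
\begin{equation}
D_2\,X_1=X_2\,D_1 .
\end{equation}
Here $X_1$ is a non-zero constant and $D_1=-\hG$. Therefore $D_2$ is a universal
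non-zero multiple of $G\hG$. We fix the relative factor between the quadrants so
that $D_2=G\hG$. Then $D'=D$, which proves the first part of the theorem.

\subsection{Normalisations}
The constants in $X_1$ are equal throughout each quadrant, because $X_1$ commutes
with $D_1$ and (T1) holds. Write $X_2=-\lambda G$. The chain map condition on
$E'_{-1,-2}$ and on $E'_{-1,-1}$, again with (T1), shows that both constants
equal $\lambda$. So $X^+$ acts as $\lambda\mu_v$, with a universal $\lambda\neq0$
that may depend on the picture. Inverting a mode of $\gamma^+$ instead shows in
the same way that $X^-$ acts as a non-zero multiple of $\mu_u$.

In (\ref{xa}) the term with $cb'$ raises $N$ by two, so the leading part of $A$
is $J^{--}e^{\varphi^+}e^{-\varphi^-}$. The ghost exponential is
$E^{J^{gh}}_{-1}$ times a power of $z$ and the shift of picture. This shift is an
isomorphism of the ghost complexes that preserves $m$ and $n$. By (\ref{fk}) the
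leading part therefore acts on $E_{m,n}$ as a universal non-zero multiple of
$S^{-1}$. Since $\pi^+$ drops by one, (\ref{ident}) turns this into a multiple of
the identity. A higher term would have to change the quadrant while raising $N$ by
only one, which is impossible. By (T1) the constant is the same on all
components.

It remains to compare different pictures. In the background (T2) the cohomology
sheaves of the complex in (\ref{hyper}), at twisted grade zero, are non-zero and
supported at one point with $uv\neq0$. There $\mu_u$ and $\mu_v$ are bijective on
cohomology in every picture. The commutativity of $X^+$ and $X^-$ thus implies
that their constants can be set to one by rescaling the equivalence in each
picture. Since $A$ commutes with both, its constant is then a single number
$\kappa$. Multiplying the equivalence by $\kappa^{\pi^+}$ turns $A$ into the
identity and $X^+$ into $\kappa\mu_v$. Finally $\kappa$ is absorbed by
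$v\to\kappa v$, $\hG\to\hG/\kappa$. This completes the proof.

\section{Symmetries}
\subsection{Some generalities}
At ghost number one the theorem gives, for $\pi=-1$ and $\pi=-2$ respectively,
\begin{equation}
\frac{\{\phi\in M^1\,|\,G\phi=\hG\phi=0\}}{G\hG M^{-1}}\hs\text{and}\hs
\frac{\{\phi\in M^0\,|\,G\hG\phi=0\}}{GM^{-1}+\hG M^{-1}} .
\end{equation}
These are the two forms of the physical state condition of the topological string
\cite{BV,BVW}. The whole complex $\cT_{-2}$ has the form of the free
Batalin--Vilkovisky complex of Berkovits' string field theory \cite{Ber,KOSTZ}.
Moreover, (\ref{hyper}) is unchanged by a linear substitution in $(u,v)$. The
different $N{=}2$ strings obtained from one background by an outer $SU(2)$
rotation \cite{BV,COY} thus have isomorphic cohomologies.

The ground ring elements of \cite{JLP} act in every background as monomials,
\begin{equation}
(X^+)^{\pi^++n}(X^-)^{\pi^--n}A^n\;\longmapsto\;v^{\pi^++n}u^{\pi^--n}.
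\end{equation}
Suppose that $M^q$ vanishes at twisted grade zero for all $q<0$. At this grade,
and for $\pi\geq0$, the full cohomology at ghost number zero is then
\begin{equation}\label{gr}
H^0=\big\{f\in M^0\otimes{\rm Sym}^\pi\C^2\;\big|\;(uG+v\hG)f=0\big\}.
\end{equation}

If $\Delta$ is the eigenvalue of $L_0$, only twisted grade zero contributes,
because $\{Q,b_0\}=L_0$. In this case one also has the cohomology $H_{rel}$
relative to $b_0$, which is the one used in \cite{JLP}. It fits into the exact
sequence \cite{JL}
\begin{equation}
H^{g-2}_{rel}\to H^g_{rel}\to H^g\to H^{g-1}_{rel}.
\end{equation}
For $\pi\geq0$ the ghost number is bounded below, by (\ref{bound}), and the lowest
non-zero $H^g_{rel}$ injects into $H^g$. Under the assumption made for (\ref{gr})
there is no $H^g$ with $g<0$, hence no $H^g_{rel}$ either. It follows that
\begin{equation}\label{rel}
H^0_{rel}=H^0,\hs H^1_{rel}\subset H^1 .
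\end{equation}

\subsection{Unitary backgrounds and flat space}
Let $M$ be unitary and graded by $L_0$. The anticommutator of $G$ or $\hG$ with
its adjoint is a positive multiple of $L_0-J_0/2$. Both operators therefore
vanish at twisted grade zero, which consists of the spaces $C^q$ of chiral
primaries with $q=0,1,2$. So $D=0$ and
\begin{equation}\label{unit}
H^g=C^g\otimes H^0({\cal O}(\pi+g))\;\oplus\;
C^{g-1}\otimes H^1({\cal O}(\pi+g-1)).
\end{equation}
For $\pi\geq-1$ only the first summand is present, with dimension
$(\pi+g+1)\dim C^g$. If the vacuum is unique, $C^0=\C$. Then {\it the operators
of \cite{JLP} exhaust the cohomology at ghost number zero, whatever the
background.}

The symmetry charges of a closed string come from ghost number one \cite{W,JLP}.
Consider a unitary theory with discrete spectrum, and let $h^{p,q}$ count the
states that are chiral primary on both sides, with charges $(p,q)$. For left and
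right picture numbers $\pi,\tilde\pi\geq-1$, the K\"unneth formula and
(\ref{unit}) give
\begin{equation}
\dim H^1_{closed}=h^{1,0}(\pi+2)(\tilde\pi+1)+h^{0,1}(\pi+1)(\tilde\pi+2).
\end{equation}
On the torus this grows without bound. On $K3$ it vanishes: the ground ring is as
large as in flat space, but there are no charges in any of these pictures. At
$\pi=\tilde\pi=0$ the $20$ states of type $(1,1)$ give $80$ classes of ghost
number two, matching the $80$ moduli of the $K3$ theory.

Flat space at $k=0$ provides a check. There too $G=\hG=0$ at twisted grade zero,
and (\ref{unit}) holds with $C^q=\Lambda^q\C^2$. At ghost numbers one and two it
gives dimensions $1,1$ for $\pi=-2$ and $2,2$ for $\pi=-1$, as computed directly
in \cite{JL}. For $\pi\geq0$, (\ref{rel}) shows that $\dim H^0_{rel}=\pi+1$. The
$4(\pi+1)$ products of ground ring elements with momentum operators listed in
\cite{JLP} span $H^1$, whose dimension is $2(\pi+2)$. They are thus dependent for
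$\pi>0$, and the lower bound $4(\pi+1)$ given there must be corrected. The
dependence is visible in their eigenvalues $h^nk^a$ and $h^n\bar k^{\bar a}$,
since $\bar k^0=hk^1$ and $\bar k^1=hk^0$.

\subsection{Symmetries of the Plebanski equation}
Let $Y$ be a hyperk\"ahler four-manifold, not necessarily compact or complete. In
suitable local coordinates its K\"ahler potential obeys the Plebanski equation
\begin{equation}\label{pl}
\epsilon^{ab}\epsilon^{\bar a\bar b}\,\partial_a\bar\partial_{\bar a}\Omega\;
\partial_b\bar\partial_{\bar b}\Omega={\rm const}.
\end{equation}
Put $W_a=\epsilon^{\bar a\bar b}\,\partial_a\bar\partial_{\bar a}\Omega\;
\bar\partial_{\bar b}$. The symmetries $\delta\Omega=\phi$ are the solutions of
$\epsilon^{ab}\partial_aW_b\phi=0$, and the non-local ones are generated by the
recursion \cite{DM}
\begin{equation}\label{rec}
\partial_a\,\delta_{n+1}\Omega=-W_a\,\delta_n\Omega .
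\end{equation}
This is also the iteration in subsection 4.3 of \cite{JLP}, whose vector fields
are $\rho^{\bar c}_{n+1}=\epsilon^{\bar a\bar c}\bar\partial_{\bar a}
\delta_n\Omega$. There only its flat limit was matched with the string.

As background we take the global sections $M$ of the smooth chiral de Rham
complex of $Y$, graded by conformal weight. Weight zero consists of the functions
and weight $1/2$ of the sections of $T\oplus T^*$. Heluani
\cite[Theorem 7.1]{Hel} proved that $M$ carries two commuting $N{=}4$ algebras
with $c=6$. We use one of them. Its $SU(2)$ currents are half the sums of the
currents attached to the three complex structures and to the three K\"ahler
forms. Split $T\oplus T^*$ into the graphs of plus and minus the metric. The zero
modes of these currents act as the complex structures on one graph, which we
identify with $T^*$, and as zero on the other. They annihilate functions. The sum
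of the two $N{=}1$ supercharges maps a function $f$ to $df$.

With a suitable sign of the complex structure, the states of weight $1/2$ and
charge one form $\Lambda^{1,0}$. The states of weight one and charge two are
their products $\Lambda^{2,0}$, because the bosonic generators of weight one are
neutral modulo lower terms. Locally $J^{++}$ is thus a function times the product
of two fermions, and all these factors have regular operator products. Hence
$J^{++}(z)^2=0$, which implies integrability \cite{DLM}. So $M$ is a background.

By (\ref{fk}) the part of twisted grade zero is
$\Lambda^{0,0}\oplus\Lambda^{1,0}\oplus\Lambda^{2,0}$. The second $N{=}4$ algebra
commutes with $J$. Therefore $Gf$ and $G^-_{-1/2}f$ are the components of $df$
with charges $1$ and $-1$, and $\hG f=J^{++}_0G^-_{-1/2}f$. The operator
$J_0^{++}$ maps $\Lambda^{0,1}$ to $\Lambda^{1,0}$ by contraction with the
parallel holomorphic two-form, which by (\ref{pl}) is a constant multiple of
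$dZ^0\wedge dZ^1$. Normalising the identification with forms suitably, we get
\begin{equation}\label{geo}
Gf=\partial_af\,dZ^a,\hs \hG f=\sigma\,W_af\,dZ^a
\end{equation}
with a constant $\sigma\neq0$. Since $G$ is a derivation of square zero, it
equals $\partial$ on all these forms. Thus $G\hG\phi$ is proportional to
$\epsilon^{ab}\partial_aW_b\phi$.

The theorem now has three consequences at total grade zero.
\begin{itemize}
\item The ghost number one classes in picture $(-1,-1)$ are in bijection with the
symmetries $\phi$ of (\ref{pl}) at the given solution $\Omega$. We call them
$V_\phi$.
\item $\cT_{-1}$ has no states of ghost number zero. By (\ref{D2}) and
(\ref{geo}), therefore,
\begin{equation}\label{exact}
A\,X^+\,V_{\phi'}=X^-\,V_\phi\quad\Longleftrightarrow\quad
\partial_a\phi'=-\sigma\,W_a\phi .
\end{equation}
\item By (\ref{gr}), the ghost number zero classes in picture $\pi\geq0$ are the
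homogeneous polynomials $f(u,v)$ of degree $\pi$ that solve the linear system
$(u\,\partial_a+\sigma v\,W_a)f=0$. These are the twistor functions of
homogeneity $\pi$ on the curved space $Y$.
\end{itemize}
Up to the normalisation $\sigma^n$ of $\delta_n$, equation (\ref{exact}) is
(\ref{rec}). It holds at every solution $\Omega$, so {\it picture changing
reproduces the recursion for the non-local symmetries with its full non-linear
dependence on the field.}

\section{Ward identities}
Fix a twisted grade at which $M$ is finite dimensional. The cohomology sheaves of
the complex in (\ref{hyper}) at $\pi=0$ are then coherent sheaves on $\P^1$, and
so have the form
\begin{equation}
\cH^g=\cH^g_{tor}\oplus\bigoplus_i{\cal O}(d_{g,i}).
\end{equation}
On a curve the hypercohomology spectral sequence degenerates, which gives
\begin{equation}
\dim H^g={\rm length}\,\cH^g_{tor}+\sum_i\max(\pi+d_{g,i}+1,0)
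+\sum_i\max(-\pi-d_{g-1,i}-1,0).
\end{equation}
Hence {\it the dimensions are independent of the picture if and only if $uG+v\hG$
is acyclic for some $(u,v)$. Otherwise they grow linearly with $|\pi|$.} In flat
space the first case occurs for $k\neq0$ and the second for $k=0$. A unitary
background with a chiral primary always falls under the second case.

In the first case each class is a sum of classes supported at single points of
$\P^1$. By (T2), the point of a flat space state is determined by $h(k)$, so the
support generalises this function to other backgrounds. A linear form
$l=l_1u+l_2v$ is realised by the operator $l_1X^-+l_2AX^+$. On the classes
supported at $P$ it is nilpotent if $l(P)=0$, and bijective otherwise.

Consider a multilinear function $\langle\alpha_1\cdots\alpha_r\rangle$ of such
classes, in pictures with a prescribed sum. Assume that $X^\pm$ and $A$ can be
moved from one argument to another. If $\alpha_i$ is supported at $P_i$, then
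\begin{equation}\label{van}
\langle\alpha_1\cdots\alpha_r\rangle=0\hs\text{unless}\hs P_1=\cdots=P_r .
\end{equation}
To see this, suppose $P_1\neq P_2$ and take $l\neq0$ vanishing at $P_2$. For large
$t$ we have $l^t\alpha_2=0$, while $\alpha_1=l^t\alpha_1'$ for some $\alpha_1'$ in
a lower picture. Moving $l^t$ to the second argument gives zero.

The assumption holds for three-point functions on the sphere, since derivatives
of $X^\pm$ and $A$ are BRST exact. For amplitudes that involve an integration
over moduli it requires the absence of boundary terms. In flat space this is
argued by the cancelled propagator argument \cite{JLP,JN}, and (\ref{van}) becomes
the condition $h(k_1)=\cdots=h(k_r)$ of \cite{BV,JLP}. We have not proved the
absence of boundary terms in general backgrounds.

\section{Concluding remarks}
The main results are the following.
\begin{itemize}
\item The chiral BRST cohomology of the $N{=}2$ string is given by (\ref{hyper})
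in all positive-energy $N{=}4$ backgrounds, at all ghost and picture numbers,
together with the action of $X^\pm$ and $A$.
\item The relation between picture changing and the non-local symmetries of
self-dual gravity, found in \cite{JLP} to first order about flat space, holds in
the exact form (\ref{exact}) on every hyperk\"ahler four-manifold.
\end{itemize}
In the second point the world sheet theory is represented by the chiral de Rham
complex, in Riemannian signature. We make no claim about string corrections to
the sigma model.

Positive energy was used to obtain (\ref{bound}). The $N{=}1$ superstring, viewed
as an $N{=}2$ background \cite{BV}, does not have this property and is not
covered. We have also not identified the full product and bracket of \cite{LZ},
nor the cohomology relative to $b_0$ beyond (\ref{rel}). It would be interesting
to compute the bracket on a curved background, since it should give the algebra
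of the charges there.

\appendix
\section{The ghost system}
We use the conventions of \cite{JLP}. The ghosts are $(b,c)$, $(b',c')$ and
$(\beta^\pm,\gamma^\mp)$, with $\gamma^\pm=\eta^\pm e^{\varphi^\pm}$ and
$\beta^\pm=e^{-\varphi^\mp}\partial\xi^\pm$. The ground state
$|\pi^+,\pi^-\rangle$ is annihilated by $\beta^\pm_r$ for $r\geq-\pi^\pm-\frac12$
and by $\gamma_r^\mp$ for $r\geq\pi^\pm+\frac32$. It has ghost number zero,
$J_0^{gh}=\pi^--\pi^+$, and weight $-\sum_\pm\pi^\pm(\pi^\pm+2)/2$. On $F$ the
terms of $Q$ containing $c'_0$ or $b'_0$ drop out, and
\begin{gather}
Q_0=-4\sum\gamma^-_r\gamma^+_sb_{-r-s},\hs
Q_J=\sum_{k\neq0}c'_{-k}(J_k+J^{gh}_k),\nonumber\\
d_1=\sum\big(\gamma^-_{-r}G^+_r+\gamma^+_{-r}G^-_r\big).
\end{gather}
The remainder $d_2$ consists of terms of the types $cL$, $ccb$, $cc'b'$,
$c\gamma\beta$ and $\gamma^+\gamma^-b'$. Their coefficients are not needed.

Relabel the modes as
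\begin{equation}
a_k=\gamma^-_{k+\pi^++1/2},\quad \bar a_k=\gamma^+_{k+\pi^-+1/2},\quad
C_k=c_{k+\pi+1},\quad B_k=b_{k-\pi-1},
\end{equation}
and let $\beta_k$, $\bar\beta_k$ be conjugate to $a_{-k}$, $\bar a_{-k}$. For the
$bc$ system choose the reference state annihilated by $C_{k>0}$ and $B_{k\geq0}$.
It has ghost number $-\pi$ and weight $\pi(\pi+3)/2$. The Fock space $\cG$ of all
ghosts except $b',c'$ is then freely generated by $a_k,\bar a_k,C_k$ with $k\leq0$
and $\beta_k,\bar\beta_k,B_k$ with $k<0$, and
\begin{equation}
Q_0=-4\sum_{k,l}a_k\,\bar a_l\,B_{-k-l}.
\end{equation}
In these variables the complex $(\cG,Q_0)$ is the same in all pictures.

For a monomial in the creation operators let $\ell$ be minus the sum of the
indices, and put
\begin{equation}
\nu=\#C-\#B,\hs m=\#a-\#\beta+\nu,\hs n=\#\bar a-\#\bar\beta+\nu .
\end{equation}
Equations (\ref{qn}) and (\ref{lgh}) follow by adding up charges and weights.
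$Q_0$ preserves $m,n,\ell$ and lowers $\nu$ by one. Each space $\cG_{m,n,\ell}$ is
finite dimensional, and vanishes unless $\ell\geq\max(0,-m,-n)$.

Let $K^+$ and $K^-$ be the currents whose charges are $m$ and $n$. A bosonic
number current has level $-1$ and a fermionic one has level $1$. So $K^+$ and
$K^-$ each have level zero, and $[K^+_k,K^-_l]=k\,\delta_{k+l}$. All their modes
commute with $Q_0$. For $k\neq0$ we have $N_k=K_k^++K_k^-$ and
$J^{gh}_k=K^-_k-K^+_k$, of levels $2$ and $-2$. The joint vacuum space of these
two currents in $\cG$ is $\Gamma$.

\section{Cohomology of the ghost system}
The complex $(\cG,Q_0)$ describes a $\beta\gamma$ system on the singular curve
$a\bar a=0$. Systems on quadrics have been studied in \cite{GP,AA,Mo}. The Euler
characteristic of statement (a) is Kronecker's identity, which is the denominator
identity of affine $sl(2|1)$ \cite{KW}. We give a direct proof, which combines the
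long exact sequence of \cite{JL} with the description of pictures by delta
functions of ghost modes \cite{Bel}.

Let $\cG^{loc}=\cG[a_0^{-1}]$. The quotient $\cG^{loc}/\cG$ is generated by
$a_0^{-1}$, which is annihilated by $a_0$. It is the Fock space $\cG'$ of picture
$(\pi^+-1,\pi^-)$. In bosonised language $\cG^{loc}=\cG\oplus\xi_0^+\cG'$. Indeed,
$\gamma^-$ is the vertex operator of a null vector, so on the latter space $a_0$
is a lattice translation times a locally unipotent operator. It is therefore
invertible there, and it is locally nilpotent on the quotient by $\cG$. This gives
(\ref{ses}), with connecting homomorphism $\{Q,\xi_0^+\}$. The bound
(\ref{bound}) holds for $F^{loc}$ as well.

We first compute the cohomology $H^{loc}$ of $\cG^{loc}$. The spaces
$\cG^{loc}_{m,n,\ell}$ are still finite dimensional. Filter them by minus the sum
of $\nu$ and the power of $a_0$. The leading part of $Q_0$ is then
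$-4a_0\sum_l\bar a_lB_{-l}$. Since $a_0$ is invertible, this operator pairs
$C_{-l}$ with $\bar a_{-l}$ for $l\geq0$, and $\bar\beta_{-l}$ with $B_{-l}$ for
$l>0$. Its cohomology is spanned by the monomials in $a_0^{\pm1}$, $a_{k<0}$ and
$\beta_{k<0}$. These all have $\nu=n=0$, so there are no further differentials.
For each $m$ the generating function of the levels is
$\prod_{k>0}(1-t^k)^{-2}$, which is that of two free bosons. The cohomology of
$\Gamma^{loc}$ is thus one line for each $m$, with $n=\nu=\ell=0$. If $\omega^+$
vanished on one of these lines, all modes of $\gamma^-$ would vanish on the
corresponding part of $H^{loc}$. This is impossible because $a_0$ is invertible.

The relabelled modes of $\cG'$ are $a'_k=a_{k-1}$, $C'_k=C_{k-1}$ and
$\bar a'_k=\bar a_k$, and its reference state is $a_0^{-1}C_0$. Hence the quantum
numbers of a state in the quotient are
\begin{equation}
(m',n',\ell',\nu')=(m,\;n-1,\;\ell-m,\;\nu-1),
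\end{equation}
where in this equation the primes refer to $\cG'$. As $\cG'$ is the same complex
as $\cG$, the long exact sequence for $H=H(\cG,Q_0)$ reads
\begin{equation}\label{les}
\cdots\to H^\nu_{m,n,\ell}\to H^{loc,\nu}_{m,n,\ell}\to
H^{\nu-1}_{m,n-1,\ell-m}\to H^{\nu-1}_{m,n,\ell}\to\cdots
\end{equation}
For $n\neq0$ the last map is an isomorphism. Let $t$ be a large integer.
\begin{itemize}
\item If $m\geq0>n$, then $H_{m,n,\ell}\cong H_{m,n-t,\ell-tm}$. This vanishes
because $\ell-tm<t-n$.
\item If $m<0\leq n$, then $H_{m,n,\ell}\cong H_{m,n+t,\ell+tm}$. This vanishes
because $\ell+tm<0$.
\end{itemize}
At $n=0$ the sequence (\ref{les}) therefore gives
\begin{equation}
H^\nu_{m,0,\ell}\cong H^{loc,\nu}_{m,0,\ell}\quad(m\geq0),\hs
H^{loc,\nu}_{m,0,\ell}\cong H^{\nu-1}_{m,-1,\ell-m}\quad(m\leq-1).
\end{equation}
All these maps commute with the non-zero modes of $K^\pm$ and preserve $\ell-mn$.
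Passing to the vacuum spaces proves (a) and (c). The maps also commute with
$\gamma^-(z)$, so the non-vanishing of $\omega^+$ on the lines $L^{loc}_m$ carries
over to both quadrants. Exchanging $a$ and $\bar a$ gives the same statement for
$\omega^-$, which proves (b).

\begin{thebibliography}{99}
\bibitem{OV} H. Ooguri and C. Vafa, Nucl. Phys. B361 (1991) 469.
\bibitem{JLP} K. J\"unemann, O. Lechtenfeld and A.D. Popov, {\it Non-local
symmetries of the closed N=2 string}, hep-th/9901164.
\bibitem{W} E. Witten, Nucl. Phys. B373 (1992) 187.
\bibitem{LP} O. Lechtenfeld and A.D. Popov, {\it Closed N=2 strings:
picture-changing, hidden symmetries and SDG hierarchy}, hep-th/9912154.
\bibitem{JN} K. J\"unemann and B. Niemeyer, {\it Ward identities and the
vanishing theorem for loop amplitudes of the closed N=2 string}, hep-th/9912016.
\bibitem{JL} K. J\"unemann and O. Lechtenfeld, {\it Chiral BRST cohomology of N=2
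strings at arbitrary ghost and picture number}, hep-th/9712182.
\bibitem{GR} A. Giveon and M. Ro\v cek, {\it On the BRST operator structure of
the N=2 string}, hep-th/9302049.
\bibitem{KPS} A. Konechny, A. Parnachev and D.A. Sahakyan, {\it The ground ring
of N=2 minimal string theory}, hep-th/0507002.
\bibitem{BV} N. Berkovits and C. Vafa, {\it N=4 topological strings},
hep-th/9407190.
\bibitem{BVW} N. Berkovits, C. Vafa and E. Witten, {\it Conformal field theory of
AdS background with Ramond-Ramond flux}, hep-th/9902098.
\bibitem{LP2} O. Lechtenfeld and A.D. Popov, {\it Supertwistors and cubic string
field theory for open N=2 strings}, hep-th/0406179.
\bibitem{DL} C. Devchand and O. Lechtenfeld, {\it Extended self-dual Yang-Mills
from the N=2 string}, hep-th/9712043.
\bibitem{FMS} D. Friedan, E. Martinec and S. Shenker, Nucl. Phys. B271 (1986) 93.
\bibitem{LZ} B.H. Lian and G.J. Zuckerman, Commun. Math. Phys. 154 (1993) 613.
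\bibitem{LW} J. Lepowsky and R.L. Wilson, Invent. Math. 77 (1984) 199.
\bibitem{FK} I.B. Frenkel and V.G. Kac, Invent. Math. 62 (1980) 23.
\bibitem{Cr} M. Crainic, {\it On the perturbation lemma, and deformations},
math/0403266.
\bibitem{Ber} N. Berkovits, {\it Super-Poincar\'e invariant superstring field
theory}, hep-th/9503099.
\bibitem{KOSTZ} M. Kroyter, Y. Okawa, M. Schnabl, S. Torii and B. Zwiebach,
{\it Open superstring field theory I}, arXiv:1201.1761.
\bibitem{COY} Y.-K.E. Cheung, Y. Oz and Z. Yin, {\it Families of N=2 strings},
hep-th/0211147.
\bibitem{DM} M. Dunajski and L.J. Mason, {\it Hyper-K\"ahler hierarchies and
their twistor theory}, math/0001008.
\bibitem{Hel} R. Heluani, {\it Supersymmetry of the chiral de Rham complex II:
commuting sectors}, arXiv:0806.1021.
\bibitem{DLM} C. Dong, H. Li and G. Mason, Adv. Math. 132 (1997) 148.
\bibitem{GP} P.A. Grassi and G. Policastro, {\it Curved beta-gamma systems and
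quantum Koszul resolution}, hep-th/0602153.
\bibitem{AA} Y. Aisaka and E.A. Arroyo, {\it Hilbert space of curved
$\beta\gamma$ systems on quadric cones}, arXiv:0806.0586.
\bibitem{Mo} M.V. Movshev, {\it On quasimaps to quadrics}, arXiv:1008.0804.
\bibitem{KW} V.G. Kac and M. Wakimoto, {\it Integrable highest weight modules
over affine superalgebras and number theory}, hep-th/9407057.
\bibitem{Bel} A. Belopolsky, {\it Picture changing operators in supergeometry and
superstring theory}, hep-th/9706033.
\end{thebibliography}

\end{document}
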